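\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\QTL}{\mathrm{QTL}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Completeness Proof for Quantum Team Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hyttinen, Paolini and V\"a\"an\"anen \cite{qtl} axiomatised quantum team logic, a probability logic in which Bell's Inequalities can fail. We give a short and self-contained proof of their Completeness Theorem. In place of their inductive gluing of teams we solve a single system of linear equations, whose matrix is a small perturbation of the identity. No result on the probability logic of Fagin, Halpern and Megiddo \cite{fagin} is assumed. The proof also shows that one of the two change of support axioms is redundant.
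\end{abstract}

\section{Introduction}

Quantum team logic was defined by Hyttinen, Paolini and V\"a\"an\"anen \cite{qtl}, following the logical analysis of Bell's Inequalities by Abramsky and Hardy \cite{abramsky}. Its formulas are Boolean combinations of linear inequalities between probabilities, as in \cite{fagin}. Its models are {\em quantum teams}, that is, finite lists of partial truth-value assignments. Each probability is computed relative to a set $V$ of proposition symbols, from the rows that are defined on all of $V$. The main result of \cite{qtl} is a Completeness Theorem for this semantics.

The difficulty in that theorem is that one row contributes to the probabilities for several sets $V$. The proof in \cite{qtl}, which is the only earlier one known to us, begins by using three results of \cite{fagin} to obtain a separate team for each $V$. These teams are then glued together one at a time, by an induction with two cases. The second case rests on a counting claim with three cases of its own, and uses two axioms for changing $V$.

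We keep the plan of \cite{qtl}, which is to find the probabilities first and the team second, but we obtain the whole team in one step. Give a row with $n$ entries the weight $\eps^n$. As $\eps$ tends to $0$, the rows with domain larger than $V$ cease to affect the probabilities for $V$. The equations for the numbers of rows then become trivial, and their solution is strictly positive. Hence it is still positive for small $\eps>0$, and this solution is the team. There is no gluing and no counting estimate, and only one of the two axioms is needed.

We also dispense with the results quoted from \cite{fagin}. The axioms for inequalities describe an ordered abelian group, in which the other axioms can be used by ordinary calculation. Finitely many signs are then transferred from this group to the rationals. The only outside facts we use are propositional compactness and Cramer's rule.

Several ingredients have precedents. The condition that we call heredity occurs in \cite{qtl} as the formula $\beta^0_{\V}$, and the gluing there also lets short rows outnumber long ones. Separating levels of probability by powers of a small parameter is familiar from conditional and lexicographic probability \cite{myerson,bbd}. The transfer of signs is a known consequence of the theorem of Gurevich and Kokorin \cite{gurevich} on ordered abelian groups, and our proof of it is Fourier--Motzkin elimination. Ibeling, Icard, Mierzewski and Moss\'e \cite{ibeling} use such an elimination to prove completeness for an additive probability logic, and non-Archimedean probabilities serve as an intermediate step in \cite{measure}. What we offer as new is the perturbation argument for quantum teams and the resulting proof of the theorem.

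\section{Notation}

The letters $V$ and $W$ stand for non-empty finite sets of proposition symbols, and $\V$ for a non-empty finite family of such sets. We write $\V\leq\V'$ if each member of $\V$ is included in a member of $\V'$. The set of truth-value assignments with domain $V$ is $2^V$, and $D(\V)=\bigcup_{V\in\V}2^V$. For assignments $s$ and $t$, we write $s\subseteq t$ if $t$ extends $s$, and $|s|$ for the size of the domain of $s$. The conjunction of the literals made true by $s$ is $\phi_s$. Numbered references to \cite{qtl} are to its arXiv version.

\section{Quantum teams}

\begin{definition}[Quantum team \cite{qtl}]
A {\em quantum team} $X=(\Omega,\tau)$ consists of a finite set $\Omega$ and, for each $i\in\Omega$, a truth-value assignment $\tau(i)$ with non-empty finite domain. The $\tau(i)$ are the {\em rows} of $X$, and the family of their domains is $\Sp(X)$. Let $\Omega_V$ be the set of $i\in\Omega$ such that $\tau(i)$ is defined on all of $V$. If $\Omega_V\neq\emptyset$ and the symbols of the propositional formula $\phi$ lie in $V$, we put
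\[ [\phi]_{X,V}=\frac{|\{i\in\Omega_V \mid \tau(i)\models\phi\}|}{|\Omega_V|}. \]
\end{definition}

\begin{definition}[Probability table]
A {\em probability table} on $\V$ is a function $d:D(\V)\to[0,1]$ with $\sum_{s\in 2^V}d(s)=1$ for each $V\in\V$. It is {\em associated} with a quantum team $X$ if $\V\leq\Sp(X)$ and $d(s)=[\phi_s]_{X,V}$ for all $V\in\V$ and $s\in 2^V$. It is {\em hereditary} if $d(s)=0$ implies $d(t)=0$ whenever $s\subseteq t$ are in $D(\V)$.
\end{definition}

The table associated with a team is rational. It is also hereditary, since a row extending $t$ extends every $s\subseteq t$. The converse is the heart of the Completeness Theorem.

\begin{lemma}\label{team}
Every rational hereditary probability table $d$ on $\V$ is associated with a quantum team.
\end{lemma}

\begin{proof}
Let $S=\{s\in D(\V)\mid d(s)>0\}$, and consider the square system
\begin{equation}\label{system}
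x_s+\sum_{t\in S,\ t\supsetneq s}\eps^{|t|-|s|}\,x_t=d(s)\qquad (s\in S).
\end{equation}
At $\eps=0$ its matrix is the identity and its solution $x_s=d(s)$ is strictly positive. By Cramer's rule and continuity, for a small rational $\eps>0$ it has a strictly positive rational solution $(x_t)_{t\in S}$. Choose an integer $N>0$ such that all the numbers $N\eps^{|t|}x_t$ are integers, and let $X$ consist of $N\eps^{|t|}x_t$ copies of each $t\in S$.

For every $s\in D(\V)$, exactly $N\eps^{|s|}d(s)$ rows of $X$ extend $s$. For $s\in S$ this is (\ref{system}) multiplied by $N\eps^{|s|}$, and for $s\notin S$ it follows from heredity. Given $V\in\V$, we sum over $s\in 2^V$ and get $|\Omega_V|=N\eps^{|V|}>0$. Thus $[\phi_s]_{X,V}=d(s)$ for all $s\in 2^V$.
\end{proof}

As an example, let $\V=\{\{p_0\},\{p_1\},\{p_0,p_1\}\}$. Suppose that $p_0$ and $p_1$ are to have probabilities $1/2$ and $1/3$ on their own, while on $\{p_0,p_1\}$ both are to be true with probability $1$. Taking $\eps=1/6$ and $N=36$ gives the team in Table~\ref{example}.

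\begin{table}[h]
$$\begin{array}{|c|c|c|c|c|}
\hline
p_0 & p_1 & d(t) & x_t & \text{copies} \\
\hline
1 & 1 & 1 & 1 & 1 \\
1 & - & 1/2 & 1/3 & 2 \\
0 & - & 1/2 & 1/2 & 3 \\
- & 1 & 1/3 & 1/6 & 1 \\
- & 0 & 2/3 & 2/3 & 4 \\
\hline
\end{array}$$
\caption{A quantum team obtained from (\ref{system})\label{example}}
\end{table}

\begin{remark}
In \cite[Lemma~5.3]{qtl} the conclusion of Lemma~\ref{team} is stated for all rational tables. Heredity is automatic when no member of $\V$ includes another, but as we saw it is necessary in general. The completeness proof of \cite{qtl} does not use that lemma.
\end{remark}

\section{Quantum team logic}

We recall the logic $\QTL$ of \cite{qtl}.

\begin{definition}[Syntax]
A {\em component} is a pair $e=(\phi;V)$, where $\phi$ is a propositional formula with symbols in $V$. A {\em term} is an expression $T=\sum_{j<k}a_je_j$, with $k>0$, integers $a_j$ and components $e_j$. An {\em atom} is an expression $T\geq c$, with $c$ an integer. {\em Formulas} are built from atoms by $\neg$ and $\wedge$. The {\em support} $\Sp(\alpha)$ of a formula $\alpha$ is the family of sets $V$ occurring in its components.
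\end{definition}

We abbreviate $-T\geq -c$ by $T\leq c$, and $\neg(T\leq c)$ by $T>c$. An equation stands for the conjunction of two inequalities, with all components moved to the left.

\begin{definition}[Semantics]
Let $\Sp(\alpha)\leq\Sp(X)$. The relation $X\models\alpha$ is defined by giving each component $(\phi;V)$ the value $[\phi]_{X,V}$ and reading inequalities and connectives as usual. We write $\models\alpha$ if $X\models\alpha$ for all such $X$.
\end{definition}

\begin{definition}[Deductive system]\label{ded}
The $\V$-system operates on the {\em $\V$-formulas}, that is, the formulas with support $\leq\V$. Its only rule is B), and its axioms are the $\V$-formulas of the other forms below.
\[ \text{Propositional reasoning} \]
\begin{enumerate}[A)]
\item Instances of tautologies.
\item Modus ponens.
\end{enumerate}
\[ \text{Probabilistic reasoning} \]
\begin{enumerate}[A)]\setcounter{enumi}{2}
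\item $(\phi;V)\geq 0$.
\item $(\phi\vee\neg\phi;V)=1$.
\item $(\phi\wedge\psi;V)+(\phi\wedge\neg\psi;V)=(\phi;V)$.
\item $(\phi;V)=(\psi;V)$, for propositionally equivalent $\phi$ and $\psi$.
\end{enumerate}
\[ \text{Linear inequalities} \]
\begin{enumerate}[A)]\setcounter{enumi}{6}
\item $e-e\geq 0$.
\item $T\geq c\leftrightarrow T+0e\geq c$.
\item $T\geq c\leftrightarrow T'\geq c$, where $T'$ is a reordering of the summands of $T$.
\item $(\sum_j a_je_j\geq c\wedge\sum_j b_je_j\geq c')\rightarrow\sum_j(a_j+b_j)e_j\geq c+c'$.
\item $\sum_j a_je_j\geq c\leftrightarrow\sum_j ma_je_j\geq mc$, for $m>0$.
\item $T\geq c\vee T\leq c$.
\item $T\geq c\rightarrow T>c'$, for $c>c'$.
\end{enumerate}
\[ \text{Change of support} \]
\begin{enumerate}[A)]\setcounter{enumi}{13}
\item $(\phi;V)=0\rightarrow(\phi;W)=0$, for $V\subseteq W\in\V$.
\item $(\phi;V)=1\rightarrow(\phi;W)=1$, for $V\subseteq W\in\V$.
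\end{enumerate}
We write $\vdash\alpha$ if $\alpha$ is derivable in the $\Sp(\alpha)$-system.
\end{definition}

\begin{remark}
This is \cite[Definition~7.9]{qtl}, with the same lettering. The schemes H)--K) and M)--O) are displayed there with metalinguistic arrows, but the completeness proof uses them as axioms, in the manner of \cite{fagin}, and so we have written them as axioms. We have also corrected two misprints, each of which would make the system unsound: J) is printed as an equivalence, and in K) the constant $c$ is not multiplied.
\end{remark}

\section{Completeness}

By an {\em ordered group} we mean an abelian group with a translation invariant linear order. The first lemma is a Lindenbaum construction.

\begin{lemma}\label{group}
Suppose $\nvdash\alpha$, and let $\V=\Sp(\alpha)$. There are an ordered group $G$, an element $u>0$ of $G$, and values $\langle e\rangle\in G$ for the components of $\V$-formulas, with the following property. If $\sum_j a_je_j\geq c$ is read as $\sum_j a_j\langle e_j\rangle\geq cu$, then all axioms of the $\V$-system are true and $\alpha$ is false.
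\end{lemma}

\begin{proof}
By A), B) and propositional compactness, we can give truth values to the atomic $\V$-formulas so that all axioms are true and $\alpha$ is false. Let $A$ be the free abelian group generated by their components and a further symbol $\mathbf 1$. Call $\sum_j a_je_j-c\mathbf 1\in A$ the {\em form} of the atom $\sum_j a_je_j\geq c$. Every element of $A$ is the form of an atom.

The truth value of an atom depends only on its form. Indeed, H) and I) let us reorder summands and insert or delete zero summands, so we only have to collect like summands. For $a\neq 0$, the atoms $-ae+ae\geq 0$ and $ae-ae\geq 0$ are true by G), K) and I). Padding them with zero summands and adding them by J), we pass from $ae+be+\cdots\geq c$ to $0e+(a+b)e+\cdots\geq c$ and back.

Let $P$ be the set of forms of true atoms. Then $P+P\subseteq P$ by J), and $P\cup -P=A$ by L). In particular $0e\geq 0$ is true, so M) gives $0e>-1$, which says that $-\mathbf 1\notin P$. Hence $G=A/(P\cap -P)$ is an ordered group in which the class of $f$ is $\geq 0$ exactly when $f\in P$. Take $u$ to be the class of $\mathbf 1$ and $\langle e\rangle$ the class of $e$.
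\end{proof}

The second lemma involves no logic. The {\em sign} of an element is positive, zero or negative.

\begin{lemma}\label{signs}
Let $G$ be an ordered group, $g\in G^n$, and $L$ a finite set of homogeneous linear forms in $z_1,\ldots,z_n$ with integer coefficients. There is $q\in\mathbb Q^n$ such that $f(q)$ and $f(g)$ have the same sign for all $f\in L$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. After multiplying the forms by non-zero integers, we may assume that those involving $z_n$ are $mz_n-f_i$, with a common $m>0$ and with the $f_i$ free of $z_n$. Choose $q_1,\ldots,q_{n-1}$ by the induction hypothesis, applied to the remaining forms of $L$ and all the differences $f_i-f_j$. Then $f_i(g)\mapsto f_i(q)$ is a well-defined, strictly increasing map from a finite subset of $G$ to $\mathbb Q$. As $\mathbb Q$ is dense and has no endpoints, it extends to such a map defined at $mg_n$. Choose $q_n$ so that $mq_n$ is the image of $mg_n$.
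\end{proof}

\begin{theorem}[Completeness, {\cite[Theorem~7.15]{qtl}}]\label{main}
For every formula $\alpha$ of $\QTL$,
\[ \vdash\alpha\;\;\Leftrightarrow\;\;\models\alpha. \]
\end{theorem}

\begin{proof}
Let $\V=\Sp(\alpha)$. In a team $X$ with $\V\leq\Sp(X)$, axioms C)--F) hold because each $[\,\cdot\,]_{X,V}$ is a probability, G)--M) hold by arithmetic, and N) and O) hold because $\Omega_W\subseteq\Omega_V$ for $V\subseteq W$. Together with propositional reasoning, this gives soundness.

Now suppose $\nvdash\alpha$, and take $G$, $u$ and the values $\langle\phi;V\rangle$ from Lemma~\ref{group}. For $V\in\V$ and $s\in 2^V$, put $g_s=\langle\phi_s;V\rangle$. By F), the value $\langle\phi;V\rangle$ depends only on the subset of $2^V$ defined by $\phi$. Every subset is so defined, and by E) the value is additive on disjoint subsets. Therefore
\begin{equation}\label{sum}
\langle\phi;V\rangle=\sum_{s\in 2^V,\ s\models\phi}g_s\qquad(V\in\V).
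\end{equation}
By C) and D), we have $g_s\geq 0$ and $\sum_{s\in 2^V}g_s=u$. Moreover, let $s\subseteq t$ be in $D(\V)$, with $t\in 2^W$ and $g_s=0$. Then $\langle\phi_s;W\rangle=0$ by N). By (\ref{sum}), this value is a sum of non-negative elements, one of which is $g_t$. So $g_t=0$.

Apply Lemma~\ref{signs} to the point $y=u$, $z_s=g_s$ $(s\in D(\V))$ and the following forms: the variables $y$ and $z_s$; the forms $\sum_{s\in 2^V}z_s-y$ for $V\in\V$; and, for each atom $\sum_j a_j(\phi_j;V_j)\geq c$ of $\alpha$, the form
\begin{equation}\label{atom}
\sum_j a_j\sum_{s\in 2^{V_j},\ s\models\phi_j}z_s\;-\;cy.
\end{equation}
In the resulting rational point $y$ is positive, so after rescaling we may assume that $y=1$. Let $d(s)$ be the value of $z_s$ at this point. Then $d$ is a rational probability table on $\V$. It is hereditary, since $d(s)=0$ exactly when $g_s=0$. By Lemma~\ref{team}, it is associated with a quantum team $X$.

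The value of (\ref{atom}) at the rational point is $\sum_j a_j[\phi_j]_{X,V_j}-c$. By (\ref{sum}), its value in $G$ is $\sum_j a_j\langle\phi_j;V_j\rangle-cu$. These have the same sign, so every atom of $\alpha$ has the same truth value in $X$ as in $G$. Hence $X\not\models\alpha$.
\end{proof}

\begin{corollary}
Deleting O) from Definition~\ref{ded} does not change the set of provable formulas.
\end{corollary}

\begin{proof}
The construction of the countermodel, including Lemma~\ref{group}, applies verbatim to the system without O).
\end{proof}

We also recover the decidability of $\QTL$ \cite[Corollary~7.17]{qtl}: search in parallel for a derivation of $\alpha$ and for a finite team refuting it.

\section{Conclusion}

A probability table comes from a quantum team exactly when it is rational and hereditary, and one perturbed linear system produces the team. This accounts for the shape of the deductive system. Axioms G)--M) provide an ordered group of values, C)--F) provide a probability distribution for each support, and N) provides heredity, which is the only link needed between different supports. The question raised in \cite{qtl} of axiomatising the teams that arise from quantum mechanical experiments is not addressed by this argument.

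\end{document}
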